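\documentclass[,final]{aipproc}
\layoutstyle{8x11double}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The exact degree of hyperstaticity of frictional disk packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

{address={}}

\begin{abstract}
The number of independent self-stresses in a packing of rigid frictional disks is derived from its contact network, with force and torque balance both imposed. Each cluster of contacts is assigned its Maxwell excess, corrected for the parity of its loops. The degree of hyperstaticity is proved to equal the largest total excess over all partitions of the network into clusters. The same maximization identifies the rigid clusters and the statically determinate contacts. These statements hold for almost all radii and almost all packings with those radii, with free boundaries, periodic boundaries, or walls made of fixed circles. They give a Laman theorem for tangent disks that roll without slip: loop parity is the only feature of the disk geometry that generically defeats constraint counting.
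\end{abstract}

\maketitle

\section{Analysis}

A packing of $g$ non-overlapping disks, with centers $z_i$ and radii $r_i$, defines a network whose edges are its $k$ contacts. The set of contacts is denoted by $E$. Three boundary conditions are treated together.

\emph{Free.} The grains lie in the plane.

\emph{Periodic.} The grains lie in a fixed periodic cell. Its shortest period exceeds $4\max r_i$, so the network is a simple graph on a torus.

\emph{Walled.} There are finitely many distinct fixed circles, and each is a node $a$ of the network. The grains stay either outside the circle, or inside it and are smaller than it. Its radius $r_a$ is counted positive in the first case and negative in the second. The circles are otherwise arbitrary, so drums, Couette cells and rough walls of glued disks are included. Distinct contacts are assumed to occur at distinct points.

A contact $e=ij$ satisfies
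\begin{equation}
z_j-z_i+p_e=\ell_e n_e,\qquad \ell_e=r_i+r_j\neq0, \label{contact}
\end{equation}
where $n_e$ is a unit vector and $p_e$ is a lattice vector (zero unless the packing is periodic). Let $\perp$ denote a counterclockwise quarter turn. We write the velocity of grain $i$ as $v_i^\perp$ and its angular velocity as $s_i/r_i$. A motion is then a vector $\xi=(v_i,s_i)\in\mathbb{R}^{3g}$, with $v_a=0$ and $s_a=0$ on the wall. Define the linear forms
\begin{eqnarray}
N_e(\xi)&=&n_e^\perp\cdot(v_j-v_i),\nonumber\\
T_e(\xi)&=&n_e\cdot(v_j-v_i)-s_i-s_j,\label{forms}\\
\Omega_e(\xi)&=&n_e\cdot(v_j-v_i)/\ell_e .\nonumber
\end{eqnarray}
These are the rate of approach, the rate of slip, and the angular velocity of the line of centers.

A \emph{mechanism} of a set $F\subset E$ is a motion with $N_e=T_e=0$ for all $e\in F$. By virtual work, a \emph{self-stress} of $F$ is a set of normal and tangential forces with
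\begin{equation}
\sum_{e\in F}\left(f^n_eN_e+f^t_eT_e\right)=0. \label{stress}
\end{equation}
Let $h(F)$ be the dimension of the space of self-stresses of $F$. The \emph{degree of hyperstaticity} is $h=h(E)$. If $F$ has $k(F)$ contacts and $g(F)$ grains, the rank-nullity theorem gives the Maxwell--Calladine relation \cite{Calladine}
\begin{equation}
h(F)=2k(F)-3g(F)+m(F), \label{MC}
\end{equation}
where $m(F)$ counts the mechanisms of $F$ on its own grains.

The coefficients of the $s_i$ in Eq.~\ref{stress} give the torque balance $\mathcal{A}_3f^t=0$, which says that the tangential forces on each grain sum to zero. Tordesillas, Lam and Metzger \cite{TLM} analyzed this equation by itself, as for gears on fixed axles, and found that odd and even loops play different roles. Our aim is to find $h$ when the centers are also free.

Henkes et al.\ \cite{Henkes} approached this problem with the $(3,3)$ pebble game. That count misses the gear motion of even loops \cite{Liu}, which is familiar from bearings \cite{Herrmann}. The closest earlier work is by Lester and Li \cite{Lester,LiLester}, who merged the $(3,3)$ and $(3,4)$ games for contacts that do not slide. The two counts $3g-3$ and $3g-4$ are therefore not new. We know of no proof, however, that these or any other counts detect every self-stress. As Connelly, Gortler and Theran \cite{CGT} point out, Eq.~\ref{contact} keeps the centers out of general position, so generic rigidity theory does not apply. They supplied the missing theorem for frictionless disks. The theorem below supplies it with friction.

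A \emph{cluster} is a nonempty set of contacts that is connected through shared grains (the wall does not connect). It is \emph{anchored} if it has a wall contact, \emph{winding} if one of its loops winds around the torus, and \emph{loose} otherwise. It is \emph{even} if all its loops, including those through wall nodes, have even length. Put $b=1$ for an even cluster and $b=0$ otherwise, and define
\begin{equation}
q(F)=\left\{\begin{array}{ll}
3+b&\mbox{loose,}\\
2+b&\mbox{winding,}\\
b&\mbox{anchored to one circle,}\\
0&\mbox{anchored to several.}
\end{array}\right.
\end{equation}
A mechanism of $F$ is \emph{uniform} if $\Omega_e$ has the same value $\Omega$ at all contacts of $F$.

\medskip\noindent\textbf{Lemma 1.} \emph{The uniform mechanisms of a cluster $F$, on its own grains, form a space of dimension $q(F)$. If one of them has $\Omega\ne0$, then $F$ is not winding, distinct grains of $F$ have distinct $v_i$, and at most one node of $F$ is at rest ($v_i=0$, $s_i=0$).}

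\smallskip\noindent\emph{Proof.} With $\sigma_i=s_i-\Omega r_i$, the conditions at a contact are
\[
v_j-v_i=\Omega\,(z_j-z_i+p_e),\qquad \sigma_i+\sigma_j=0 .
\]
The second has a nonzero solution only for an even cluster, where $\sigma$ alternates in sign. For a winding cluster, summing the first around a winding loop gives $\Omega=0$, which leaves $2+b$ parameters. Otherwise we may choose periodic images so that all $p_e=0$, and then $v_i-\Omega z_i$ is constant. A loose cluster thus has $3+b$ parameters.

If $\Omega\neq0$, then $v_i$ determines $z_i$. Since $|\sigma_i|$ is constant, two nodes at rest would have the same center and the same $|r_i|$, which is impossible.

In an anchored cluster, $\Omega=0$ forces all grains to rest. A solution with $\Omega\ne0$ exists exactly when there is a single wall node $a$ and the nonzero value $\sigma_a=-\Omega r_a$ extends with alternating signs. \hfill$\square$

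\medskip
We call a cluster \emph{locked} if all its mechanisms are uniform. Its centers then move as one rigid body, although an even cluster may still turn as a gear train. Define the \emph{excess}
\begin{equation}
x(F)=2k(F)-3g(F)+q(F).
\end{equation}
A single contact has zero excess. By Eq.~\ref{MC} and Lemma 1, $h(F)\ge x(F)$, with equality exactly when $F$ is locked. Self-stresses on disjoint sets of contacts are independent. Hence any partition of a set $U\subset E$ into clusters $F$ satisfies
\begin{equation}
h(U)\ \ge\ \sum_F h(F)\ \ge\ \sum_F x(F). \label{lower}
\end{equation}
The clusters of a partition may share grains. Let $X(U)$ be the maximum of the last sum over all such partitions, and call a partition \emph{optimal} if it attains the maximum. This number depends only on the network. Every packing has $h\ge X(E)$, and our main result is that nothing else contributes.

\medskip\noindent\textbf{Theorem.} \emph{Fix one of the three boundary conditions. For all radii outside a set of measure zero in $\mathbb{R}^g$, the packings with a given contact network $E$, if there are any, form a manifold of dimension $2g-k$. Almost every packing in this manifold has the following properties.}

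\emph{(i) The degree of hyperstaticity is}
\begin{equation}
h=X(E)=\max\sum_F\left[\,2k(F)-3g(F)+q(F)\,\right]. \label{main}
\end{equation}

\emph{(ii) The maximal locked clusters form an optimal partition of $E$, and every optimal partition refines it.}

\emph{(iii) A contact $e$ is statically determinate, meaning that no self-stress loads it, if and only if $X(E\setminus e)=X(E)$.}

\medskip
In particular, a free packing of this kind has no self-stress if and only if each cluster satisfies $2k\le3g-3$ and each even cluster satisfies $2k\le 3g-4$.

\section{Polydisperse Packings}

The proof rests on a second reading of Eq.~\ref{forms}, an analog for disks of parallel redrawing \cite{Whiteley}. Regard $(v_i,s_i)$ as a change in the center and the \emph{radius} of grain $i$. For nearby disks that need not touch, define $\ell_e$ and $n_e$ by the first part of Eq.~\ref{contact}, keeping the sign of $\ell_e$. Then $T_e$ is the differential of the gap $\ell_e-r_i-r_j$. Likewise $N_e/\ell_e$ is the differential of the direction angle of $n_e$, and $\Omega_e=d\ell_e/\ell_e$. When the packing is varied in a direction $\eta$, the forms therefore change according to
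\begin{eqnarray}
(\partial_\eta T_e)(\xi)&=&N_e(\eta)N_e(\xi)/\ell_e,\nonumber\\
(\partial_\eta N_e)(\xi)&=&-N_e(\eta)\,\Omega_e(\xi),\label{deriv}\\
(\partial_\eta \Omega_e)(\xi)&=&N_e(\eta)N_e(\xi)/\ell_e^2-\Omega_e(\eta)\,\Omega_e(\xi).\nonumber
\end{eqnarray}

For free packings the next lemma is contained in \cite{CGT}. We give a proof that covers all three boundary conditions. Its last paragraph is their argument.

\medskip\noindent\textbf{Lemma 2.} \emph{For almost all radii, in every packing the $T_e$ are linearly independent, and the $N_e$ are linearly independent.}

\smallskip\noindent\emph{Proof.} There are countably many networks, so we may fix one. Suppose $\sum_{e\in K}t_eT_e=0$ is a minimal dependence. Let $K$ have $g'$ grains and $k'$ contacts, of which $w$ are wall contacts.

At each grain, the $t_e$ form an affine dependence among its contact points. Three distinct points of a circle are affinely independent, so each grain has at least four contacts in $K$. Hence $2k'-w\ge4g'$. Any $k'-1$ of the gaps have independent differentials. Their regular zero set is a manifold $Y\subset\mathbb{R}^{3g'}$ through the given packing, with
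\[
\dim Y=3g'-k'+1\le g'+1-w/2 .
\]

Consider the differential of the map from $Y$ to the $g'$ radii. If $w\ge3$, its rank is less than $g'$. If $w=0$, its kernel contains both translations, and the same is true. Evaluating the dependence on translations gives $\sum\pm t_en_e=0$ over the wall contacts. Thus $w=1$ is impossible. If $w=2$, the two normals are parallel, one translation lies in the kernel, and the rank is again less than $g'$. The radii of $K$ are therefore a critical value, and by Sard's theorem such radii have measure zero.

Where the $T_e$ are independent, the packings with network $E$ and variable radii form a manifold of dimension $3g-k$. By Sard's theorem, almost all radii are regular values of its map to $\mathbb{R}^g$. For these radii the kernel of the differential has dimension $2g-k$. This says that the $k$ forms $n_e\cdot(v_j-v_i)$ are independent. A quarter turn of the $v_i$ converts them into the $N_e$. \hfill$\square$

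\medskip
The $N_e$ vanish on translations, and in a loose cluster they also vanish on $v_i=z_i$. Their independence therefore implies
\begin{equation}
k(F)\le\left\{\begin{array}{ll}
2g(F)-3&\mbox{loose,}\\
2g(F)-2&\mbox{winding,}\\
2g(F)&\mbox{anchored.}
\end{array}\right. \label{sparse}
\end{equation}

Let $M$ be the set of packings with network $E$ and variable radii for which both independence statements hold. It is a real analytic manifold with tangent space
\[
V=\{\eta:\ T_e(\eta)=0\ \mbox{for all}\ e\in E\}.
\]
Its map to the radii is a submersion with fibers of dimension $2g-k$. These are the manifolds in the theorem.

Call a packing in $M$ \emph{regular} if each subfamily of the forms $N_e$, $T_e$, $\Omega_e-\Omega_{e'}$ has constant rank near it in $M$. On each component of $M$, each of these ranks is maximal outside the zero set of a nonzero analytic minor. The irregular packings thus have measure zero in $M$. By Fubini's theorem they have measure zero in almost every fiber. It suffices to prove (i)--(iii) for a regular packing, which we now fix.

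\medskip\noindent\textbf{Lemma 3.} \emph{Let $\sum_\nu c_\nu L_\nu=0$ be a dependence among some of these forms. If $L_\nu(\xi)=0$ for all $\nu$ and $\eta\in V$, then}
\[
\sum_\nu c_\nu(\partial_\eta L_\nu)(\xi)=0 .
\]

\noindent\emph{Proof.} The rank is locally constant, so the $c_\nu$ extend smoothly to a dependence at nearby points of $M$. Differentiate along $\eta$ and evaluate on $\xi$. The terms containing $\partial_\eta c_\nu$ vanish. \hfill$\square$

\medskip
By Lemma 2, a self-stress is determined by its normal part alone, and also by its tangential part alone. Let $\mathcal{N}\subset\mathbb{R}^E$ be the space of normal parts. A vector $f^n$ belongs to $\mathcal{N}$ exactly when $\sum f^n_eN_e$ vanishes on $V$. For $J\subset E$, let $\rho(J)$ be the rank of the forms $N_e$, $e\in J$, restricted to $V$. Then
\begin{equation}
\dim(\mathcal{N}\cap\mathbb{R}^J)=k(J)-\rho(J). \label{nullity}
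\end{equation}

The main difficulty is that a self-stress whose normal part lies in a set $H$ may have tangential forces outside $H$. To control this, consider more generally an identity
\begin{equation}
L=\sum_{e\in H}f^n_eN_e+\sum_{e\in E}f^t_eT_e , \label{relation}
\end{equation}
where either $L=0$, or $L=\Omega_d-\Omega_{d'}$ with $d,d'\in H$. We call the set $S=\{e\notin H: f^t_e\neq0\}$ its \emph{spill}.

\medskip\noindent\textbf{Lemma 4.} \emph{The spill satisfies}
\[
\rho(H\cup S)-\rho(H)\le k(S)/2 .
\]

\noindent\emph{Proof.} Let $V_H$ be the subspace of $V$ on which $N_e=0$ for all $e\in H$, and take $\xi,\eta\in V_H$. Equation~\ref{relation} gives $L(\xi)=L(\eta)=0$. Equation~\ref{deriv} then gives $(\partial_\eta L)(\xi)=0$, and also $(\partial_\eta N_e)(\xi)=(\partial_\eta T_e)(\xi)=0$ for $e\in H$. Lemma 3 reduces to
\begin{equation}
\sum_{e\in S}\frac{f^t_e}{\ell_e}\,N_e(\xi)N_e(\eta)=0 .
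\end{equation}
The image of $V_H$ in $\mathbb{R}^S$ under the $N_e$ has dimension $\rho(H\cup S)-\rho(H)$. We have shown that it lies in its own orthogonal complement for a nondegenerate bilinear form on $\mathbb{R}^S$. Its dimension is therefore at most $k(S)/2$. \hfill$\square$

\medskip\noindent\textbf{Lemma 5.} \emph{There is a set $D\subset E$ that contains every $J$ with $\rho(J)\le k(J)/2$, and each of whose contacts is loaded by some self-stress. Moreover:}

\emph{(a) In a free packing, $D$ is empty.}

\emph{(b) In a periodic packing, each mechanism of $D$ gives all grains of $D$ the same $v_i$.}

\emph{(c) In a walled packing, each mechanism of $D$ leaves all grains of $D$ at rest.}

\smallskip\noindent\emph{Proof.} The function $\phi(J)=k(J)-2\rho(J)$ is supermodular, because $\rho$ is a rank function. The union $D$ of all its maximizers is therefore a maximizer, and $\phi(D)\ge\phi(\emptyset)=0$.

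Take a self-stress with normal part in $D$. By Lemma 4 its spill has $\phi(D\cup S)\ge\phi(D)$, so $S$ is empty. Equation~\ref{nullity} now gives $h(D)=k(D)-\rho(D)$. Hence
\begin{equation}
0\le\phi(D)=\sum_F\left[\,2h(F)-k(F)\,\right], \label{core}
\end{equation}
where $F$ runs over the connected components of $D$.

A self-stress of $F$ is determined by $f^t$, which satisfies $\mathcal{A}_3f^t=0$. The null vectors of the transpose of $\mathcal{A}_3$ are the spins with $s_i+s_j=0$ at each contact and $s_a=0$ on the wall. Thus $\mathcal{A}_3$ has rank $g(F)$ on an anchored cluster and $g(F)-b$ on any other, and
\[
2h(F)-k(F)\le k(F)-2\,\mathrm{rank}\,\mathcal{A}_3 .
\]
By Eq.~\ref{sparse} the right side is never positive. It is zero only for an even winding cluster with $k=2g-2$, or an anchored cluster with $k=2g$. By Eq.~\ref{core}, every component of $D$ is of one of these two kinds, and $\phi(D)=0$. This proves (a). It also shows that any $J$ with $\phi(J)\ge0$ is a maximizer and so lies in $D$.

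If some $e\in D$ were loaded by no self-stress, Eq.~\ref{nullity} would give $\rho(D\setminus e)=\rho(D)-1$. Then $\phi(D\setminus e)=1$, which is impossible.

On an anchored component, the $2g$ independent equations $N_e=0$ force $v=0$. The equations $T_e=0$ then force $s=0$, starting from the wall. This proves (c).

On a winding component, the $2g-2$ independent equations $N_e=0$ force $v$ to be constant. Such a component is not planar, since a simple bipartite planar graph on $g\ge3$ nodes has at most $2g-4$ edges. Genus is additive over components \cite{Battle}, so a torus cannot contain two disjoint nonplanar graphs. Hence $D$ has at most one component, which proves (b). \hfill$\square$

\section{Locked Clusters}

We now prove the theorem. Let $U\subset E$ be any set containing all contacts that are loaded by some self-stress. Then $h(U)=h$ and $D\subset U$.

Divide $U$ into \emph{classes}, placing $d$ and $d'$ together if $\Omega_d=\Omega_{d'}$ in every mechanism of $U$. A real vector space is not a finite union of proper subspaces. We can therefore choose one mechanism $\xi^*$ of $U$ whose rates $\Omega^*_e=\Omega_e(\xi^*)$ differ from class to class.

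\medskip\noindent\emph{Step 1: the normal forces separate by class.} Every self-stress is supported in $U$, so Lemma 3 applies to it with $\xi=\xi^*$. By Eq.~\ref{deriv},
\begin{equation}
\sum_{e\in U}\Omega^*_ef^n_e\,N_e(\eta)=0\qquad\mbox{for all }\eta\in V .
\end{equation}
Thus $\mathcal{N}$ is invariant under multiplication of each $f^n_e$ by $\Omega^*_e$. It is then invariant under multiplication by any polynomial in $\Omega^*_e$. Choose a polynomial equal to one on a given class and zero on the others. We find that the restriction of any $f^n\in\mathcal{N}$ to a class is again in $\mathcal{N}$. By Eq.~\ref{nullity}, for any class $H$ and any $S\subset U\setminus H$,
\begin{equation}
\rho(H\cup S)=\rho(H)+\rho(S). \label{additive}
\end{equation}

\medskip\noindent\emph{Step 2: equal rates in a class need only its own normal constraints.} Let $d,d'$ lie in a class $H$ on which $\Omega^*_e=c$. The form $L=\Omega_d-\Omega_{d'}$ vanishes on all mechanisms of $U$, so for suitable coefficients
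\[
L=\sum_{e\in U}\left(f^n_eN_e+f^t_eT_e\right).
\]
Equation~\ref{deriv} gives $(\partial_\eta L)(\xi^*)=-cL(\eta)$. For $\eta\in V$ we also have $L(\eta)=\sum f^n_eN_e(\eta)$. Lemma 3 therefore yields
\begin{equation}
\sum_{e\in U}(\Omega^*_e-c)f^n_e\,N_e(\eta)=0\qquad\mbox{for all }\eta\in V .
\end{equation}
The factor $\Omega_e^*-c$ is a nonzero constant on each class other than $H$. By Step 1, the restriction of $f^n$ to each such class is the normal part of a self-stress. Subtracting these self-stresses puts the identity in the form of Eq.~\ref{relation}, with spill contained in $U$.

\medskip\noindent\emph{Step 3: the spill lies in $D$.} Consider either the identity just obtained or a self-stress with normal part in $H$. Lemma 4 and Eq.~\ref{additive} give $\rho(S)\le k(S)/2$ for its spill. By Lemma 5, $S\subset D$. Two facts follow.

(A) Every self-stress is a sum of self-stresses of the sets $H\cup D$, one for each class $H$.

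(B) In every mechanism of $H\cup D$, the rate $\Omega_e$ is constant on $H$.

\medskip\noindent\emph{Step 4: removal of $D$.} Let $F$ be a connected component of a class $H$. We claim that $F$ is locked, and that any self-stress of $H\cup D$ restricts to a self-stress of $F$.

Suppose first that $F$ is also a component of $H\cup D$. The restriction is then balanced on every grain. A mechanism of $F$ extends by zero to a mechanism of $H\cup D$, and so is uniform by (B). This covers the case of empty $D$. If $D$ is not empty, Lemma 5 shows that it lies in a single class $H_0$, on which $\Omega^*_e=0$. The components of $H_0$ are then covered too.

In the remaining case $H\neq H_0$ and $F$ shares a grain $i$ with $D$. The mechanism $\xi^*$ is uniform on $F$ with nonzero rate. Lemmas 1 and 5 then show that $F$ is loose and that $i$ is its only grain in $D$. Indeed, in a periodic packing the grains of $D$ have equal $v$, while those of $F$ have distinct $v$. In a walled packing the grains of $D$ and the wall nodes are all at rest, while $F$ has at most one node at rest.

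The rigid motions of the loose cluster $F$ are uniform mechanisms, and they give $(v_i,s_i)$ every possible value. Any mechanism of $F$ can thus be corrected by a rigid motion so that grain $i$ is at rest. It then extends by zero to $H\cup D$, and is uniform by (B). Hence $F$ is locked.

Next take a self-stress of $H\cup D$. Its forces on $F$ are balanced on every grain except possibly $i$. They do no work in a rigid motion of $F$, so they are balanced on $i$ as well. This proves the claim.

\medskip\noindent\emph{Step 5: counting.} From a self-stress of $H\cup D$ subtract its restrictions to the components of $H$. What remains is supported in $D\subset H_0$, and splits over the components of $H_0$. By (A), the space of all self-stresses is therefore the direct sum of those of the components $F$ of all classes. These components are locked, so
\[
h=\sum_Fh(F)=\sum_Fx(F)\le X(U)\le h(U)=h .
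\]
Thus $X(U)=h$, and the components form an optimal partition of $U$. Taking $U=E$ proves (i).

For $U=E$, any locked cluster lies in one class and is connected, so it lies in one component. The components are therefore exactly the maximal locked clusters. For any optimal partition, (i) forces equality in Eq.~\ref{lower}, so all its clusters are locked. This proves (ii).

If no self-stress loads $e$, we may take $U=E\setminus e$ and obtain $X(E\setminus e)=h=X(E)$. Conversely, this equality and Eq.~\ref{lower} give $h(E\setminus e)\ge h$, so no self-stress loads $e$. This proves (iii) and completes the proof. \hfill$\square$

\section{Elementary Loops}

The excess of a loose cluster can be read from its elementary loops. Let $\lambda$ be the number of its bounded faces. Let $G$ be the number of contacts met on a walk around a face, counted with multiplicity. Euler's formula $k=g+\lambda-1$ gives
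\begin{equation}
x=3\lambda-k+b=\frac12\sum_{\rm faces}(6-G)-3+b , \label{loops}
\end{equation}
where the sum includes the outer face. Loops of fewer than six grains raise the excess, and longer ones lower it. Parity adds one unit when every loop of the cluster is even.

The parity term must be applied cluster by cluster. Take two grains bridged by three others, each of which touches both. This even cluster has $g=5$, $k=6$ and $x=1$. Attach a triangle at one of its grains, using two new grains. The whole network is no longer even, and it has $2k=3g-3=18$. No part of it violates the $(3,3)$ count, which therefore declares it rigid and isostatic. Nevertheless it has a self-stress and an internal mechanism: the five grains turn as gears and swing the triangle with them.

For a locked loose cluster, the gear equation of \cite{TLM} has $k-g+b$ independent solutions, whereas $h=2k-3g+3+b$. The difference $2g-3-k$ counts the patterns of friction that balance all torques but cannot be balanced by normal forces. At mean coordination number three this difference is about $g/2$, which is nearly the whole gear count.

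It is also stated in \cite{TLM} that adding one sum of frictional forces per loop makes $\mathcal{A}_3$ nonsingular. This does not hold for every packing. Place a ring of four equal grains around a central grain, inside a drum that touches all four. (These radii are special.) Give the four central contacts the tangential forces $1,-1,1,-1$. Give the corresponding drum contacts the opposite values, and the ring contacts zero. Every elementary loop is a triangle, and all torques and all loop sums vanish.

For free packings, Eq.~\ref{main} can be evaluated in polynomial time. Let $\psi(F)$ be twice the number of edges in a spanning forest of $F$, plus the rank of $\mathcal{A}_3$ on $F$. This function is submodular and additive over components. On a cluster, $\psi-1=3g-3-b$. Hence $2k-h$ is the minimum of $\sum_F[\psi(F)-1]$ over all partitions of $E$. This is a Dilworth truncation, for which polynomial algorithms are known \cite{Schrijver}. Lov\'asz and Yemini \cite{LY} used the same construction for generic bar frameworks. Their method takes the coordinates to be free of algebraic relations, which Eq.~\ref{contact} forbids here.

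The theorem also constrains the force statistics. Two equilibrium states under the same load differ by a self-stress, and Coulomb's inequalities act on each contact separately. The set of admissible force states is therefore a Cartesian product over the clusters of any optimal partition. If some state lies strictly inside all Coulomb cones, the factor belonging to $F$ has dimension $x(F)$. When the set is bounded and is sampled uniformly, as in the force network ensemble \cite{Tighe}, forces and loop sums in different clusters are exactly independent.

Several questions are not settled here. Contacts that are constrained to slide, exactly flat walls and special radii lie outside the theorem. A given preparation protocol might also select positions from the exceptional set, where only $h\ge X(E)$ is guaranteed. Finally, we make no claim about the exponential distribution of loop sums reported in \cite{TLM}.

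\begin{thebibliography}{99}

\bibitem{Calladine} C.~R. Calladine, \emph{Int. J. Solids Struct.} \textbf{14}, 161 (1978).

\bibitem{TLM} A.~Tordesillas, E.~Lam, and P.~T. Metzger, ``Hyperstaticity and loops in frictional granular packings,'' arXiv:0906.1703 (2009).

\bibitem{Henkes} S.~Henkes, D.~A. Quint, Y.~Fily, and J.~M. Schwarz, \emph{Phys. Rev. Lett.} \textbf{116}, 028301 (2016).

\bibitem{Liu} K.~Liu, S.~Henkes, and J.~M. Schwarz, ``Frictional rigidity percolation and minimal rigidity proliferation,'' arXiv:1807.09966 (2018).

\bibitem{Herrmann} H.~J. Herrmann, G.~Mantica, and D.~Bessis, \emph{Phys. Rev. Lett.} \textbf{65}, 3223 (1990).

\bibitem{Lester} D.~Lester and R.~Li, \emph{J. Comput. Phys.} \textbf{369}, 225 (2018).

\bibitem{LiLester} R.~Li and D.~R. Lester, ``Hierarchical jamming in frictional particle assemblies,'' arXiv:2002.00313 (2020).

\bibitem{CGT} R.~Connelly, S.~J. Gortler, and L.~Theran, ``Rigidity for sticky discs,'' \emph{Proc. R. Soc. A} \textbf{475}, 20180773 (2019).

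\bibitem{Whiteley} W.~Whiteley, ``Some matroids from discrete applied geometry,'' \emph{Contemp. Math.} \textbf{197}, 171 (1996).

\bibitem{Battle} J.~Battle, F.~Harary, Y.~Kodama, and J.~W.~T. Youngs, \emph{Bull. Amer. Math. Soc.} \textbf{68}, 565 (1962).

\bibitem{Schrijver} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003, Chap.~48.

\bibitem{LY} L.~Lov\'asz and Y.~Yemini, \emph{SIAM J. Algebraic Discrete Methods} \textbf{3}, 91 (1982).

\bibitem{Tighe} B.~P. Tighe, J.~H. Snoeijer, T.~J.~H. Vlugt, and M.~van Hecke, ``The force network ensemble for granular packings,'' arXiv:1004.3143 (2010).

\end{thebibliography}

\end{document}
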